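\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Or}{\mathrm{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}

\title{A short proof that hyperbolic lattices of large rank have trivial
exceptional lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The exceptional lattice of an even hyperbolic lattice consists of the vectors
with finite orbit under the stabilizer of a Weyl chamber. Grabbel, Martin,
Mezzedimi, Raitz von Frentz and Schmidt showed that it vanishes in rank at least
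$46$. We give a short proof of their theorem by writing down an isotropic vector
that is orthogonal to no root. The proof works in rank at least $37$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Symmetries and the exceptional lattice}

Let $L$ be an even lattice of signature $(1,\rk L-1)$, and let $\D_L$ be a
chamber for its Weyl group $W(L)$, which is generated by the reflections in
vectors of norm $-2$. The stabilizer $\Aut(\D_L)\cong\Or^+(L)/W(L)$ of the
chamber is the \emph{symmetry group} of $L$. The vectors with finite orbit under
this group form a sublattice $E(L)$, which Nikulin \cite[\S4]{Nik} calls the
\emph{exceptional lattice}.

Nikulin showed that in each rank $\ge3$ only finitely many lattices have
$E(L)\neq0$ \cite[Theorem~4.4]{Nik}. An example of rank $26$ is
$U\oplus\Lambda$, with $\Lambda$ the Leech lattice: by Conway \cite{Con}, its
symmetry group fixes an isotropic vector. Recently, Grabbel, Martin, Mezzedimi,
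Raitz von Frentz and Schmidt proved that there is no example of rank at least
$46$ \cite[Theorem~1.1]{GMMRS}. The purpose of this note is to give a simpler
proof of their theorem, which also lowers the bound.

\begin{theorem}\label{thm:main}
Every even hyperbolic lattice $L$ with $\rk L\ge37$ satisfies $E(L)=0$.
\end{theorem}

The largest rank in which a non-trivial exceptional lattice occurs therefore
lies between $26$ and $36$. We do not determine it here.

\subsection{K3 surfaces and applications}

These notions come from complex projective K3 surfaces. If $L$ is the Picard
lattice of such a surface $X$, then the ample cone is a chamber, and
$\Aut(\D_L)$ agrees with $\Aut(X)$ up to finite groups. In this setting, Yu
\cite{Yu} related the vanishing of $E(L)$ to the existence of an automorphism of
\emph{maximal Salem degree}, meaning that its characteristic polynomial on $L$
has a Salem factor of degree $2\lfloor\rk L/2\rfloor$. Together with the version
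of Yu's theorem for abstract lattices stated in \cite[Theorem~1.3]{GMMRS},
Theorem~\ref{thm:main} extends \cite[Corollary~1.4]{GMMRS} as follows.

\begin{corollary}
If $L$ is an even hyperbolic lattice with $\rk L\ge37$, then $\Aut(\D_L)$ acts
irreducibly on $L\otimes\RR$ and contains an element of maximal Salem degree.
\end{corollary}

\subsection{Strategy and outline}

The proof in \cite{GMMRS} passes to a maximal overlattice
$U\oplus E_8^n\oplus M$ and uses several copies of the Leech lattice to confine
$E(L)$ to $M$. It then excludes the simple roots of $M$ case by case, by finding
a suitable extended Dynkin diagram for each of them.

We keep the maximal overlattice, but deal with all roots at once: we construct
an isotropic vector $e\in\overline{\D}_L$ that is orthogonal to \emph{no} root
(Proposition~\ref{prop:rootless}). Eichler--Siegel transformations then force
$E(L)\subseteq\QQ e$. A single copy of the Leech lattice gives a second
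isotropic vector $f$ with $E(L)\subseteq f^\perp$ and $e.f\neq0$, so $E(L)=0$.

The vector $e$ is modelled on classical constructions of the Leech lattice,
namely the isotropic vectors of Conway--Sloane \cite{CS82} and Borcherds
\cite{Bor} and, most closely, Thompson's construction from the vector
$(1,3,\dots,47)$. For the latter, and for similar unimodular lattices without
roots in higher rank, see Chenevier \cite[\S1.4]{Che}. What we add is that the
analogous construction for $D_{32}^+$ and the prime $71$ has enough room to
absorb the remaining summands, whatever their discriminant.

No result of \cite{GMMRS} is used in the proof of Theorem~\ref{thm:main}. Nor do
we need discriminant forms, uniqueness theorems for indefinite lattices, the
Shioda--Tate formula or extended Dynkin diagrams. Beyond the basic notions
recalled below, we quote only Meyer's theorem, the heights of roots in ADE root
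systems, and the existence of the Leech lattice.

Section~\ref{sec:prelim} fixes notation and proves a splitting result for
maximal lattices. Section~\ref{sec:exc} contains the one fact about $E(L)$ that
we need. In Section~\ref{sec:proof} we construct $e$ and deduce
Theorem~\ref{thm:main}.

\section{Preliminaries on lattices}\label{sec:prelim}

\subsection{Notation}

All lattices are integral, even and non-degenerate. We write $x.y$ for the
bilinear form, $x^2=x.x$ for the \emph{norm}, and $L_\QQ$, $L_\RR$ for the
scalar extensions of $L$. A lattice is \emph{hyperbolic} if it has signature
$(1,\rk L-1)$. In this signature, two orthogonal isotropic vectors are linearly
dependent. We use freely that a unimodular sublattice is an orthogonal direct
summand.

An \emph{overlattice} of $L$ is a lattice containing $L$ with finite index, and
$L$ is \emph{maximal} if it has no proper overlattice. Passing to an overlattice
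of index $d$ divides the discriminant by $d^2$, so every lattice has a maximal
overlattice.

The lattice $U$ has a basis $u_1,u_2$ with $u_1^2=u_2^2=0$ and $u_1.u_2=1$. We
need three negative definite unimodular lattices \cite[Chapter~4]{CS99}: the
lattice $E_8$, the Leech lattice $\Lambda$, which has rank $24$ and no vector of
norm $-2$, and
\[
D_{32}^+=\Bigl\{z\in\ZZ^{32}\cup(\tfrac12+\ZZ)^{32}:\sum z_i\in2\ZZ\Bigr\},
\qquad z.z'=-\sum z_iz_i'.
\]

\subsection{Roots and regular vectors}

A \emph{root} is a lattice vector of norm $-2$. For instance, the roots of
$D_{32}^+$ are the vectors with two coordinates $\pm1$ and all other coordinates
$0$.

Let $N$ be a negative definite lattice. We call $x\in N$ \emph{regular} if
\[
x.r\not\equiv0\pmod{71}\qquad\text{for every root }r\in N.
\]
If $x$ is regular and $71\nmid t$, then every vector in $tx+71N$ is regular. If
$N=N_1\oplus N_2$, then every root of $N$ lies in $N_1$ or in $N_2$, because
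both summands are even and negative definite. Hence a vector of $N$ is regular
if and only if both of its components are.

\begin{lemma}\label{lem:regular}
Let $k\ge0$ and let $M$ be a negative definite lattice of rank at most $10$.
Then $E_8^k\oplus M$ contains a regular vector.
\end{lemma}

\begin{proof}
The roots form a (possibly empty) ADE root system whose irreducible components
have rank at most $10$. Choose a system of positive roots and let $b$ be their
sum. For each positive root $r$ we have $b.r=-2\operatorname{ht}(r)$, where the
height $\operatorname{ht}(r)\ge1$ is the sum of the coefficients of $r$ in the
basis of simple roots. The largest height is $n$ for $A_n$, $2n-3$ for $D_n$,
and $11$, $17$, $29$ for $E_6$, $E_7$, $E_8$ (see
\cite[Chapter~VI, \S\S1.10--1.11 and the Plates]{Bou}). Thus
$1\le\operatorname{ht}(r)\le29$, and $b$ is regular.
\end{proof}

\subsection{Chambers and the symmetry group}

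Let $L$ be hyperbolic, and let $\PP_L$ be one of the two components of
$\{x\in L_\RR:x^2>0\}$. The group $\Or^+(L)$ of isometries preserving $\PP_L$
contains the \emph{Weyl group} $W(L)$, generated by the reflections
$x\mapsto x+(x.r)r$ in the roots $r$. The hyperplanes $r^\perp$ are locally
finite in $\PP_L$ and divide it into open convex cones, the \emph{chambers}. Fix
a chamber $\D_L$, and call a root \emph{positive} if it has positive product
with the vectors of $\D_L$. For every root $r$, exactly one of $\pm r$ is
positive, and
\[
\overline{\D}_L=\{x\in\overline{\PP}_L: x.r\ge0\text{ for all positive roots }r\}.
\]
The symmetry group $\Aut(\D_L)$ thus consists of the elements of $\Or^+(L)$ that
send positive roots to positive roots. The following fact is standard.

\begin{lemma}\label{lem:move}
Every non-zero isotropic vector $e\in L$ is sent into $\overline{\D}_L$ by some
isometry of $L$.
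\end{lemma}

\begin{proof}
After a change of sign, $e\in\overline{\PP}_L$. Pick $h\in L\cap\D_L$. The
products $w(e).h$ for $w\in W(L)$ are positive integers, so we may assume that
$e.h$ is the smallest of them. Reflecting $e$ in a positive root $r$ then gives
$(e.r)(r.h)\ge0$, that is, $e.r\ge0$.
\end{proof}

\subsection{Structure of maximal hyperbolic lattices}

The next statement plays the role of \cite[Proposition~2.8]{GMMRS}. It belongs
to the classical theory of maximal lattices \cite{Eic}, and we prove it directly
by a variant of Kneser's neighbor method \cite{Kne}. We use \emph{Meyer's
theorem}: a non-degenerate indefinite quadratic space over $\QQ$ of dimension at
least $5$ contains a non-zero isotropic vector \cite[Chapter~IV, \S3.2]{Ser}.

\begin{proposition}\label{prop:structure}
Let $L$ be a maximal hyperbolic lattice, and let $K$ be a negative definite
unimodular lattice with $\rk K\le\rk L-5$. Then $L\cong U\oplus K\oplus M$ for
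some negative definite lattice $M$.
\end{proposition}

\begin{proof}
By Meyer's theorem, $L$ contains primitive isotropic vectors. Let $e$ be any one
of them. If $e.L=d\ZZ$ with $d>0$, then $L+\ZZ\frac ed$ is an even overlattice,
so $d=1$. For $v\in L$ with $e.v=1$, the vectors $e$ and $v-\frac{v^2}2e$ span a
copy of $U$, whose orthogonal complement is isometric to
$N_e:=(L\cap e^\perp)/\ZZ e$. Hence $L\cong U\oplus N_e$, and it suffices to
embed $K$ into $N_e$ for some $e$.

We first embed $K$ into $N_e\otimes\QQ$. A negative definite rational space $V$
of dimension at least $4$ represents every negative rational number $-c$, by
Meyer's theorem applied to $V\oplus\langle c\rangle$. Since
$\rk N_e\ge\rk K+3$, we can therefore choose the images of an orthogonal basis
of $K_\QQ$ one at a time, each orthogonal to the previous ones.

Now choose $e$ and an isometric embedding $K\subseteq N_e\otimes\QQ$ for which
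the index $[K:K\cap N_e]$ is smallest, and identify $L$ with $U\oplus N_e$.
Suppose that there is a vector $\xi\in K\setminus N_e$. Then
\[
\varepsilon=u_1-\tfrac{\xi^2}2u_2+\xi\in L_\QQ
\]
is isotropic. Let $e'$ be a generator of $L\cap\QQ\varepsilon$. The map
$\varphi(w)=w-(w.\xi)u_2$ preserves products and sends $K$ into
$\varepsilon^\perp$, so it induces an isometric embedding of $K$ into
$\varepsilon^\perp/\QQ\varepsilon=N_{e'}\otimes\QQ$. Because $K$ is integral and
even, we have
\[
\varphi(K\cap N_e)\subseteq L\qquad\text{and}\qquad
\varphi(\xi)-\varepsilon=-u_1-\tfrac{\xi^2}2u_2\in L.
\]
The new embedding thus sends both $K\cap N_e$ and $\xi$ into $N_{e'}$. This
contradicts the minimality of the index, so $K\subseteq N_e$.
\end{proof}

\section{The exceptional lattice}\label{sec:exc}

Recall that $E(L)$ is the sublattice of vectors with finite orbit under
$\Aut(\D_L)$. The following lemma is essentially one inclusion in Nikulin's
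description of $E(L)$ (see \cite[Theorem~4.2]{Nik} and
\cite[Proposition~3.3]{GMMRS}). The argument that $\psi_m$ is a symmetry is
taken from Brandhorst--Mezzedimi \cite[Proposition~3.2]{BM}.

\begin{lemma}\label{lem:eichler}
Let $L$ be a hyperbolic lattice, and let $e,y\in L_\QQ$ be linearly independent
vectors with $e\in\overline{\D}_L$ and $e^2=e.y=0$. Assume that every root of
$L$ orthogonal to $e$ is also orthogonal to $y$. Then $E(L)$ is orthogonal to
both $e$ and $y$.
\end{lemma}

\begin{proof}
After multiplying by a positive integer, we may assume that $e,y\in L$. For
$m\in\ZZ$, consider the Eichler--Siegel transformation
\[
\psi_m(v)=v+m\bigl((v.y)e-(v.e)y\bigr)-m^2\,\tfrac{y^2}2\,(v.e)\,e.
\]
It maps $L$ to $L$, and expanding the square gives $\psi_m(v)^2=v^2$. As it
fixes $e$, it lies in $\Or^+(L)$. Let $r$ be a positive root, so that
$r.e\ge0$. If $r.e=0$, then $r.y=0$ and $\psi_m(r)=r$. If $r.e>0$, then
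$\psi_m(r).e=r.e>0$. In both cases $\psi_m(r)$ is positive, and so
$\psi_m\in\Aut(\D_L)$.

For $v\in E(L)$, the polynomial map $m\mapsto\psi_m(v)$ takes only finitely many
values on $\ZZ$, so it is constant. Its linear coefficient $(v.y)e-(v.e)y$
therefore vanishes, which means that $v.y=v.e=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The regular vectors of $D_{32}^+$ are all long, and yet their norm modulo $71$
can be chosen freely.

\begin{lemma}\label{lem:D32}
The lattice $D_{32}^+$ has the following properties.
\begin{enumerate}
\item Every regular vector $z$ satisfies $z^2<-2\cdot71^2$.
\item For every $c\in\ZZ$ there is a regular vector $a$ with
$a^2\equiv c\pmod{71}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Regularity gives $z_i\pm z_j\neq0$ for $i\neq j$. The $32$ numbers $|z_i|$
are thus distinct, and they differ from one another by integers. Hence
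\[
-z^2\ge0^2+1^2+\dots+31^2=10416>10082=2\cdot71^2.
\]

(2) Given a four-element subset $S\subseteq\{0,1,\dots,35\}$, let
$a_S\in D_{32}^+$ be the vector whose coordinates are the $32$ numbers $2i$ with
$i\in\{0,1,\dots,35\}\setminus S$, in increasing order. It is regular, since
$0<|i\pm j|<71$ for distinct $i,j$ in this range. From
$0^2+1^2+\dots+35^2=210\cdot71$ we get
\[
a_S^2\equiv4\sum_{i\in S}i^2\pmod{71}.
\]
For $S=\{1,3,5,6\}$, $\{0,2,3,6\}$ and $\{0,3,5,6\}$, the sum equals $71$, $49$
and $70$, respectively. Modulo the prime $71$ these are zero, a non-zero square,
and $-1$, which is a non-square because $71\equiv3\pmod4$. So the norms of the
regular vectors $ta_S$ with $71\nmid t$ cover all residue classes.
\end{proof}

We can now construct the isotropic vector announced in the introduction.

\begin{proposition}\label{prop:rootless}
Every maximal hyperbolic lattice $L$ of rank at least $37$ contains a non-zero
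isotropic vector that is orthogonal to no root of $L$.
\end{proposition}

\begin{proof}
Put $k=\lfloor(\rk L-37)/8\rfloor$. By Proposition~\ref{prop:structure} with
$K=D_{32}^+\oplus E_8^k$, we may write
\[
L=U\oplus N,\qquad N=D_{32}^+\oplus E_8^k\oplus M,\qquad 3\le\rk M\le10.
\]
Lemma~\ref{lem:regular} gives a regular vector $b\in E_8^k\oplus M$, and
Lemma~\ref{lem:D32}(2) gives a regular vector $a\in D_{32}^+$ with
$a^2\equiv-b^2\pmod{71}$. Then $x=a+b$ is regular in $N$, and the even number
$x^2$ is divisible by $71$. Therefore
\[
e=71u_1-\tfrac{x^2}{142}u_2+x
\]
is an isotropic vector of $L$. Suppose that a root $r=mu_1+nu_2+w$, with
$m,n\in\ZZ$ and $w\in N$, is orthogonal to $e$.

If $71\mid m$, then $r-\frac m{71}e$ is also a root orthogonal to $e$, so we may
assume that $m=0$. Then $w$ is a root of $N$ and $0=r.e=71n+w.x$. This
contradicts the regularity of $x$.

If $71\nmid m$, then $z=71w-mx$ is regular in $N$, and so is its component $z'$
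in $D_{32}^+$. By Lemma~\ref{lem:D32}(1), we have $z^2\le(z')^2<-2\cdot71^2$. On
the other hand, $71r-me$ lies in $z+\ZZ u_2$, so
\[
z^2=(71r-me)^2=-2\cdot71^2.
\]
This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L'$ be a maximal overlattice of $L$. Every root of $L$ is a root of $L'$,
so $\D_L$ contains a chamber $\D_{L'}$ of $L'$.

By Proposition~\ref{prop:rootless} and Lemma~\ref{lem:move}, there is a non-zero
isotropic vector $e\in L'\cap\overline{\D}_{L'}$ that is orthogonal to no root
of $L'$. Lemma~\ref{lem:eichler} applies to $L$, $e$ and every rational vector
$y\in e^\perp\setminus\QQ e$. Hence $E(L)$ is orthogonal to all of $e^\perp$,
that is,
\[
E(L)\subseteq\QQ e.
\]

Next, Proposition~\ref{prop:structure} gives a decomposition
$L'=U\oplus\Lambda\oplus E_8\oplus M'$. Let $f$ be the vector $u_1$ of this copy
of $U$. After moving the decomposition by an isometry of $L'$, we may assume by
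Lemma~\ref{lem:move} that $f\in\overline{\D}_{L'}$. Since non-zero vectors of
$\Lambda$ have norm at most $-4$, every root in
$L'\cap f^\perp=\ZZ f\oplus\Lambda\oplus E_8\oplus M'$ has zero component in
$\Lambda$. So Lemma~\ref{lem:eichler} applies to $L$, $f$ and any non-zero
$y\in\Lambda$, and gives
\[
E(L)\subseteq f^\perp.
\]

Finally, $f$ is orthogonal to the roots of $E_8$, whereas $e$ is orthogonal to
no root of $L'$. The isotropic vectors $e$ and $f$ are therefore linearly
independent, so $e.f\neq0$. We conclude that
$E(L)\subseteq\QQ e\cap f^\perp=0$.
\end{proof}

\end{document}
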